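\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator*{\Barwedge}{\overline{\bigwedge}}
\DeclareMathOperator{\Map}{Map}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[The bar cooperad by conditioning]{Conditioning random partitions and\\ the bar cooperad of a topological operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ching and Salvatore that the simplicial bar construction on a reduced operad is a cooperad. The proof applies in any symmetric monoidal category suitably enriched over based spaces, and it works on the simplicial bar construction itself. We read barycentric coordinates as probabilities. Cocomposition is then conditioning on an event, and coassociativity is the rule for conditioning twice. We also check that our structure maps agree with those that Ching defined using weighted trees.
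\end{abstract}

\maketitle

\section*{Introduction}

The Goodwillie derivatives of the identity functor on based spaces are the Spanier--Whitehead duals of the partition complexes \cite{AM}, and these complexes make up the simplicial bar construction on the commutative operad. Ching \cite{Ching} obtained an operad structure on the derivatives from a general theorem, found independently by Salvatore \cite{Salvatore}: the bar construction on a reduced topological operad is a cooperad. The aim of this paper is a more direct proof of that theorem.

The existing proofs build a second model for the bar construction, a coend over a poset of trees whose edges have lengths, and put the cooperad structure on that model. The shortest version known to us is Salvatore's, as presented in \cite[Definition 2.1]{Ching12}, where the lengths range over a cube. After checking that its structure maps are well defined and coassociative, one must still identify the model with the simplicial bar construction in order to reach the partition complexes. Comparisons of this kind are made in \cite[Proposition 4.13]{Ching}, \cite[Appendix A]{Clark} and \cite{Fresse,HM}. The approaches of Lurie \cite[Section 5.2]{Lurie} and Clark \cite{Clark} need no edge lengths, but give structures that are associative only up to coherent homotopy.

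Our observation is that the second model can be dispensed with. A point in the nerve of the poset of partitions of a set $A$ is a probability distribution on a chain, so it is a random partition of $A$. Suppose that $B\subseteq A$ is a block with positive probability. Collapsing $B$ to a point gives a random partition of $A/B$. \emph{Conditioning on the event that $B$ is a union of blocks}, and then restricting to $B$, gives a random partition of $B$. This pair is the cocomposition. It respects the simplicial identifications because conditioning commutes with pushforward. It is coassociative because conditioning on an event and then on a smaller one is the same as conditioning on the smaller one. Labels from a general operad are simply carried along.

\subsection*{Outline of the paper}
Sections \ref{sec:cat} and \ref{sec:operads} fix the setting, which is that of \cite{Ching}. In particular, the monoidal product need not preserve colimits. Section \ref{sec:chains} introduces notation for chains of partitions. We recall the simplicial bar construction in Section \ref{sec:bardef} and prove the main result, Theorem \ref{thm:main}, in Section \ref{sec:cooperad}.

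Section \ref{sec:trees} is not used in that proof. It shows that our cooperad is isomorphic to Ching's, so that we recover \cite[Theorem 4.29]{Ching} for his model and his maps. In Section \ref{sec:app} we deduce the operad structures on cobar constructions and on the derivatives of the identity. No result of \cite{Ching} is used. We do not reprove the further results of that paper on modules and on homology.

\subsection*{Acknowledgements}
The structure maps below are Ching's, written in different coordinates: conditioning is what becomes of his idea of rescaling a subtree. Splitting a chain of partitions by quotient and restriction also underlies the simplicial cooperad that Brantner, Campos and Nuiten \cite{BCN} construct on a barycentric subdivision of the bar construction. Summing and renormalizing coordinates gives the cocomposition in the simplex (co)operad of Arone and Kankaanrinta \cite{AK} (see also \cite[Section 2]{CS}), although there the coordinates are indexed by the inputs of an operation. The slicing argument in Section \ref{sec:trees} follows Robinson \cite[Proposition 2.7]{Robinson} and Ching. What we believe to be new is the formula \eqref{eq:main} on the unsubdivided simplicial bar construction, together with its direct verification.

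\section{Enriched symmetric monoidal categories}\label{sec:cat}

This section explains how to compute with points of simplices in a category whose objects need not have points. Let $\cT$ be the category of based compactly generated spaces.

\begin{definition}[Symmetric monoidal $\cT$-categories]
A \emph{symmetric monoidal $\cT$-category} is a symmetric monoidal category $(\cC,\barwedge,S)$ that is enriched, tensored and cotensored over $\cT$, with a natural map
\[ d\colon (K\wedge L)\otimes(U\barwedge V)\to (K\otimes U)\barwedge(L\otimes V)\qquad (K,L\in\cT,\ U,V\in\cC) \]
compatible with the associativity, unit and symmetry isomorphisms.\footnote{Symmetry is not listed in \cite[Definition 1.10]{Ching}, but is implicit in the proof of the main theorem there, since axiom (2) of Definition \ref{def:cooperad} interchanges two factors.}
\end{definition}

Fix such a category $\cC$ with all limits and colimits. The main examples are $\cT$, the $S$-modules of \cite{EKMM}, and their opposites. We write $0$ for the basepoint of a mapping space $\Map(U,V)$. By adjunction, a morphism $K\otimes U\to V$ is a continuous based family of morphisms $U\to V$ indexed by $K$.

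Taking $K=L=S^0$ in $d$ gives a natural endomorphism $\delta$ of $U\barwedge V$. For morphisms $f\colon U\to U'$ and $g\colon V\to V'$, put
\[ f\odot g:=(f\barwedge g)\,\delta. \]
In the examples just mentioned $\delta$ is the identity, so that $\odot$ is just $\barwedge$.

\begin{lemma}\label{lem:odot}
The operation $\odot$ has the following properties.
\begin{enumerate}
\item The morphism $f\odot g$ depends continuously on $(f,g)$, and is $0$ if $f$ or $g$ is.
\item We have $(f'\barwedge g')(f\odot g)=f'f\odot g'g=(f'\odot g')(f\barwedge g)$.
\item Up to the structure isomorphisms of $\barwedge$, it is associative and commutative with unit $1_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $K=\Map(U,U')$ and $L=\Map(V,V')$, and follow $d$ by the two evaluation maps. The adjoint is a continuous based map $K\wedge L\to\Map(U\barwedge V,U'\barwedge V')$. By naturality of $d$ for maps $S^0\to K$ and $S^0\to L$, it sends $(f,g)$ to $f\odot g$. This proves (1). Part (2) is the naturality of $\delta$. Part (3) follows from (2) and the axioms for $d$ with all spaces equal to $S^0$.
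\end{proof}

\section{Reduced operads and cooperads}\label{sec:operads}

We use the partial composition form of the axioms, indexed by subsets. A \emph{symmetric sequence} is a functor to $\cC$ from nonempty finite sets and bijections. For a nonempty subset $B\subseteq A$, let $A/B$ be the set obtained by identifying $B$ to a point. Iterated quotients are identified in the evident way.

\begin{definition}[Cooperads and operads]\label{def:cooperad}
A \emph{reduced cooperad} is a symmetric sequence $Q$ with an isomorphism $Q(1)\cong S$ and maps
\[ \nabla_B\colon Q(A)\to Q(A/B)\barwedge Q(B), \]
natural in bijections of pairs $(A,B)$, that satisfy the following axioms.
\begin{enumerate}
\item If $C\subseteq B$, then $(1\barwedge\nabla_C)\nabla_B=(\nabla_{B/C}\barwedge 1)\nabla_C$.
\item If $B\cap C=\varnothing$, then $(\nabla_C\barwedge1)\nabla_B$ and $(\nabla_B\barwedge 1)\nabla_C$ agree after interchanging the factors $Q(B)$ and $Q(C)$.
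\item If $B=A$ or $|B|=1$, then $\nabla_B$ is the unit isomorphism.
\end{enumerate}
A \emph{reduced operad} $P$ in $\cC$ is a reduced cooperad in $\cC^{\mathrm{op}}$. It therefore has composition maps $P(A/B)\barwedge P(B)\to P(A)$.
\end{definition}

\section{Chains of partitions}\label{sec:chains}

A simplex of the bar construction is indexed by a chain of partitions, and its points are probability distributions. Here we describe how to split each of these.

\begin{definition}[Chains]
Let $I$ be a nonempty finite totally ordered set. A \emph{chain} in $A$ is a sequence $\lambda=(\lambda_i)_{i\in I}$ of partitions of $A$, each refining or equal to the one before. It is \emph{full} if it begins with $\{A\}$ and ends with the partition into singletons. An order-preserving map $\theta\colon J\to I$ gives a chain $\lambda\theta=(\lambda_{\theta(j)})_{j\in J}$.

A \emph{block of $\lambda$} is a subset of $A$ that is a block of some $\lambda_i$. Any two blocks are nested or disjoint. The maximal blocks properly contained in a block $X$ are its \emph{children}, and $X$ is their \emph{parent}. We write $c(X)$ for the set of children of $X$.
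\end{definition}

\begin{definition}[Quotient and restriction]
For a block $B$ of $\lambda$, put
\[ E_B=E_B(\lambda):=\{\,i\in I : \text{some block of $\lambda_i$ is contained in $B$}\,\}. \]
This is the final segment of $I$ starting at the first appearance of $B$. Indeed, before that index some block strictly contains $B$, and from that index on $B$ is a union of blocks.

Taking images of blocks in $A/B$ gives a chain $\lambda/B$ in $A/B$, indexed by $I$. Restricting the partitions $\lambda_i$ with $i\in E_B$ to $B$ gives a chain $\lambda|B$ in $B$, indexed by $E_B$.
\end{definition}

\begin{lemma}\label{lem:blocks}
Let $B$ be a block of $\lambda$.
\begin{enumerate}
\item The blocks of $\lambda|B$ are the blocks $X\subseteq B$ of $\lambda$. The blocks of $\lambda/B$ are the images of the blocks $X\not\subseteq B$, which are distinct, and the singleton $B/B$. Each $X$ keeps its children and the indices at which it appears, while $B/B$ appears exactly on $E_B$.
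\item The chain $\lambda$ is full if and only if both $\lambda/B$ and $\lambda|B$ are full.
\end{enumerate}
\end{lemma}

\begin{proof}
A block $X\subseteq B$ appears only at indices in $E_B$. A block $X\not\subseteq B$ either contains $B$ or misses it, so it is the preimage of its image, and the same holds for each of its children. This gives (1). For (2), note that $\lambda|B$ always begins with $\{B\}$, and that the first terms of $\lambda$ and $\lambda/B$ have equally many blocks. The last term of $\lambda$ consists of singletons exactly when it does so both inside and outside $B$.
\end{proof}

\begin{definition}[Pushforward and conditioning]
Regard the simplex $\Delta^I$ as the space of probability distributions on $I$, and write $x(E)=\sum_{i\in E}x_i$ for $x\in\Delta^I$ and $E\subseteq I$. The usual map $\theta_*\colon\Delta^J\to\Delta^I$ is pushforward: $(\theta_*y)(E)=y(\theta^{-1}E)$. If $x(E)>0$, the \emph{conditional distribution} $x|E\in\Delta^E$ has coordinates $x_i/x(E)$. Whenever the terms are defined, we have
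\begin{align}
(\theta_*y)|E&=\theta'_*(y|\theta^{-1}E), \label{eq:push}\\
(x|E)|F&=x|F\qquad\text{for }F\subseteq E, \label{eq:tower}
\end{align}
where $\theta'\colon\theta^{-1}E\to E$ is the restriction of $\theta$.
\end{definition}

\section{The bar construction on a reduced operad}\label{sec:bar}

Throughout this section $P$ is a reduced operad in $\cC$. We first present its bar construction by generators and relations, and then define the cocomposition on the generators.

\subsection{The simplicial bar construction}\label{sec:bardef}

\begin{definition}[Labels]\label{def:labels}
For a full chain $\lambda$ in $A$, put
\[ P(\lambda):=\Barwedge_X P(c(X)), \]
where $X$ runs over the blocks of $\lambda$ that are not singletons. Suppose that we delete a block $Y$ with $1<|Y|<|A|$ from the family of blocks. Its parent $X$ inherits its children, and the operad provides a map
\[ P(c(X))\barwedge P(c(Y))\to P\big((c(X)\setminus\{Y\})\cup c(Y)\big). \]
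We call this \emph{composing $Y$ into its parent}. By the operad axioms, the result of several such compositions is independent of their order. If $\lambda\theta$ is full, let $\theta^*\colon P(\lambda)\to P(\lambda\theta)$ be the map that composes into its parent each block of $\lambda$ that is not a block of $\lambda\theta$.
\end{definition}

\begin{definition}[Bar construction]
The simplicial object $\cB_\bullet(P)(A)$ is given in degree $n$ by the coproduct $\bigvee_\lambda P(\lambda)$ over full chains in $A$ indexed by $\{0,\dots,n\}$. An operator $\theta$ acts on the summand $P(\lambda)$ by $\theta^*$ if $\lambda\theta$ is full, and by $0$ otherwise. The \emph{bar construction} is the geometric realization $\cB(P)(A):=|\cB_\bullet(P)(A)|$. Bijections of $A$ act by relabelling.
\end{definition}

\begin{remark}
This is the usual simplicial bar construction, with $n$-simplices $P\circ\dots\circ P$ as in \cite[Definition 4.11]{Ching}. That $n$-fold composition product is a coproduct over full chains, and the summand for $\lambda$ has a factor $P(\{Y\in\lambda_{i+1}:Y\subseteq X\})$ for each $i<n$ and $X\in\lambda_i$. This factor is $P(1)\cong S$ except at the one step where $X$ splits, and there it is $P(c(X))$. Degeneracies insert unit factors. By the unit axiom, an inner face $d_i$ only composes into their parents the blocks that appear in $\lambda_i$ alone. An outer face applies the augmentation, so it is $0$ unless the deleted term is repeated.
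\end{remark}

Each full chain $\lambda$ and each $x\in\Delta^I$ give a morphism $[\lambda,x]\colon P(\lambda)\to\cB(P)(A)$. These morphisms are continuous in $x$ and satisfy
\begin{equation}\label{eq:rel}
[\lambda,\theta_*y]=\begin{cases}[\lambda\theta,y]\,\theta^*&\text{if $\lambda\theta$ is full},\\ 0&\text{otherwise}.\end{cases}
\end{equation}
By the definition of geometric realization, they form the universal such family. That is, a morphism $\cB(P)(A)\to Z$ is the same as a family of morphisms $P(\lambda)\to Z$, indexed by the pairs $(\lambda,x)$, that is continuous in $x$ and satisfies \eqref{eq:rel}.

Taking $\theta$ to be the inclusion of the support of $x$ has two consequences. First, $[\lambda,x]=0$ if the restriction of $\lambda$ to that support is not full. Second, a morphism out of $\cB(P)(A)$ is determined by its composites with those $[\lambda,x]$ for which all $x_i$ are positive.

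\subsection{Cooperad structure by conditioning}\label{sec:cooperad}

\begin{definition}[Cocomposition]
If $B$ is a block of a full chain $\lambda$, sort the factors of $P(\lambda)$ according to whether or not $X\subseteq B$. By Lemma \ref{lem:blocks}, this gives an isomorphism
\[ s_B\colon P(\lambda)\to P(\lambda/B)\barwedge P(\lambda|B). \]
For any nonempty $B\subseteq A$, define $\nabla_B(\lambda,x)\colon P(\lambda)\to\cB(P)(A/B)\barwedge\cB(P)(B)$ by
\begin{equation}\label{eq:main}
\nabla_B(\lambda,x):=\big([\lambda/B,\;x]\odot[\lambda|B,\;x|E_B]\big)\,s_B
\end{equation}
if $B$ is a block of $\lambda$ and $x(E_B)>0$, and by $\nabla_B(\lambda,x):=0$ otherwise.
\end{definition}

\begin{example}
Take $\lambda=(abc,\ ab|c,\ a|b|c)$ and $B=\{a,b\}$, so that $E_B=\{1,2\}$. The last two terms of $\lambda/B$ are equal. After merging them, \eqref{eq:main} sends $(x_0,x_1,x_2)$ to the pair
\[ (x_0,\ x_1+x_2),\qquad \Big(\frac{x_1}{x_1+x_2},\ \frac{x_2}{x_1+x_2}\Big). \]
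\end{example}

\begin{prop}\label{prop:welldef}
There is a unique morphism $\nabla_B\colon\cB(P)(A)\to\cB(P)(A/B)\barwedge\cB(P)(B)$ whose composite with each $[\lambda,x]$ is $\nabla_B(\lambda,x)$.
\end{prop}

\begin{proof}
Fix a full chain $\lambda$. We must check continuity and \eqref{eq:rel}. If $B$ is not a block of $\lambda$, then it is not a block of any $\lambda\theta$, and every term is $0$. So let $B$ be a block, and put $E=E_B(\lambda)$.

\emph{Continuity.} The morphism $G(x,z)=([\lambda/B,x]\odot[\lambda|B,z])\,s_B$ is continuous in $(x,z)\in\Delta^I\times\Delta^E$. This gives continuity wherever $x(E)>0$. If $x(E)=0$, then the singleton $B/B$ does not appear on the support of $x$. Hence $[\lambda/B,x]=0$, and $G(x,z)=0$ for all $z$. As $\Delta^E$ is compact, any neighbourhood of $0$ contains $G(x',z)$ for all $z$ and all $x'$ near $x$. This gives continuity at $x$.

\emph{The relation.} Put $\mu=\lambda\theta$ and $F=\theta^{-1}E$. If $B$ is a block of $\mu$, then
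\[ E_B(\mu)=F,\qquad \mu/B=(\lambda/B)\theta,\qquad \mu|B=(\lambda|B)\theta'. \]
Both sides of the relation vanish if $y(F)=0$. Otherwise \eqref{eq:push} gives
\[ \nabla_B(\lambda,\theta_*y)=\big([\lambda/B,\;\theta_*y]\odot[\lambda|B,\;\theta'_*(y|F)]\big)\,s_B. \]
Apply \eqref{eq:rel} to both brackets. The result is $0$ unless $(\lambda/B)\theta$ and $(\lambda|B)\theta'$ are both full. The second of these chains begins with $\{B\}$ exactly when $B$ is a block of $\mu$. So, by Lemma \ref{lem:blocks}(2), the result is $0$ unless $\mu$ is full and has $B$ as a block, as the relation requires. In that remaining case the result is
\[ \big([\mu/B,\;y]\odot[\mu|B,\;y|F]\big)\,\big(\theta^*\barwedge(\theta')^*\big)\,s_B. \]
The map $\theta^*$ on $P(\lambda)$ does not delete $B$, and any other block lies inside $B$ exactly when its parent does. Each composition therefore takes place within one of the two groups formed by $s_B$. Thus $(\theta^*\barwedge(\theta')^*)\,s_B=s_B\,\theta^*$, and the result is $\nabla_B(\mu,y)\,\theta^*$.
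\end{proof}

\begin{thm}\label{thm:main}
For every reduced operad $P$ in $\cC$, the maps $\nabla_B$ make $\cB(P)$ a reduced cooperad in $\cC$, naturally in $P$.
\end{thm}

\begin{proof}
Formula \eqref{eq:main} is natural in $P$ and in bijections of pairs $(A,B)$. If $|A|=1$, then $\cB_\bullet(P)(A)$ is constant at $S$, so $\cB(P)(A)\cong S$ and every $[\lambda,x]$ is $1_S$. We check the axioms of Definition \ref{def:cooperad} on $[\lambda,x]$ with all $x_i>0$, so that all the conditional distributions below are defined. Composites are computed using Lemma \ref{lem:odot}.

(1) Let $C\subseteq B$. By Lemma \ref{lem:blocks}(1), both composites are $0$ unless $B$ and $C$ are both blocks of $\lambda$. In that case
\[ E_C(\lambda|B)=E_C\subseteq E_B=E_{B/C}(\lambda/C), \]
and
\[ (\lambda/C)/(B/C)=\lambda/B,\qquad(\lambda/C)|(B/C)=(\lambda|B)/C,\qquad(\lambda|B)|C=\lambda|C. \]
Since $(x|E_B)|E_C=x|E_C$ by \eqref{eq:tower}, both composites equal
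\[ \big([\lambda/B,\;x]\odot[(\lambda|B)/C,\;x|E_B]\odot[\lambda|C,\;x|E_C]\big)\,s. \]
Here $s$ sorts the blocks into those not inside $B$, those inside $B$ but not inside $C$, and those inside $C$.

(2) Let $B\cap C=\varnothing$. Again both composites are $0$ unless $B$ and $C$ are both blocks of $\lambda$. Collapsing $B$ changes neither $E_C$ nor $\lambda|C$, and likewise with $B$ and $C$ exchanged. Up to the order of the last two factors, both composites therefore equal
\[ \big([(\lambda/B)/C,\;x]\odot[\lambda|B,\;x|E_B]\odot[\lambda|C,\;x|E_C]\big)\,s. \]
Here $s$ sorts the blocks into those inside neither set, those inside $B$, and those inside $C$.

(3) If $B=A$ or $|B|=1$, then $B$ is a block of every full chain. One bracket in \eqref{eq:main} is then $1_S$, the other is $[\lambda,x]$, and $s_B$ is the unit isomorphism.
\end{proof}

\subsection{Relation to weighted trees}\label{sec:trees}

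Ching states his theorem for a model built from weighted trees. We recall that model, naming each edge by the set of leaves above it, and show that it is isomorphic to $\cB(P)$ together with its structure maps.

\begin{definition}[The tree model]\label{def:trees}
A \emph{tree} on $A$ is a family $T$ of nonempty subsets of $A$, any two nested or disjoint, that contains $A$ (the root edge) and all singletons (the leaf edges). Trees are ordered by inclusion, and collapsing an internal edge means deleting a member. The formulas of Definition \ref{def:labels} define a contravariant functor $T\mapsto P(T)$. The blocks of a full chain $\lambda$ form a tree $T_\lambda$, and $P(T_\lambda)=P(\lambda)$.

Let $w(T)$ be the space of \emph{weightings}, meaning functions $\ell\colon T\to[0,1]$ with $\sum_{X\ni a}\ell(X)=1$ for every $a\in A$. Let $\overline w(T)$ be the based space obtained by collapsing the weightings that vanish on $A$ or on some singleton. Extension by zero makes $\overline w$ a functor, and we put
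\[ \cB^{\mathrm{tr}}(P)(A):=\int^T\overline w(T)\otimes P(T). \]
Write $\langle T,\ell\rangle\colon P(T)\to\cB^{\mathrm{tr}}(P)(A)$ for the morphism given by a weighting $\ell$.

For $B\in T$, put $h=1-\sum_{X\supsetneq B}\ell(X)$. Let $T/B$ be the image of $T$ in $A/B$, and let $T|B$ consist of the members of $T$ inside $B$. Ching's cocomposition \cite[Definitions 4.16 and 4.26]{Ching} takes $\langle T,\ell\rangle$ to
\begin{equation}\label{eq:ching}
\big(\langle T/B,\ell'\rangle\odot\langle T|B,\ell/h\rangle\big)\,s_B
\end{equation}
if $B\in T$ and $h>0$, and to $0$ otherwise. Here $\ell'$ keeps the lengths of the edges $X\not\subseteq B$ and gives the new leaf edge $B/B$ length $h$.
\end{definition}

\begin{prop}\label{prop:trees}
For a chain $\lambda$ and $x\in\Delta^I$, let $\ell_x(X)=x(\{i:X\in\lambda_i\})$ be the probability that $X$ is a block. There is an isomorphism of symmetric sequences $\cB(P)\cong\cB^{\mathrm{tr}}(P)$ taking $[\lambda,x]$ to $\langle T_\lambda,\ell_x\rangle$, and it takes \eqref{eq:main} to \eqref{eq:ching}. Consequently, Ching's maps make $\cB^{\mathrm{tr}}(P)$ a reduced cooperad.
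\end{prop}

\begin{proof}
Let $\Pi_T$ be the poset of partitions of $A$ whose blocks all lie in $T$. Each $a\in A$ lies in exactly one block of a partition, so $x\mapsto\ell_x$ is a continuous map $|\Pi_T|\to w(T)$, natural in $T$. We claim that it is bijective.

Laying probabilities end to end, coarsest partition first, identifies the points $x$ of $|\Pi_T|$ with the right-continuous step functions $\pi\colon[0,1)\to\Pi_T$ that become finer as $t$ increases. The block of $\pi(t)$ containing a given element shrinks as $t$ increases. So, with $\ell=\ell_x$, a set $X\in T$ is a block of $\pi(t)$ exactly when $t$ lies in
\[ J_X:=[u_X,\;u_X+\ell(X)),\qquad\text{where } u_X=\textstyle\sum_{Y\supsetneq X}\ell(Y). \]
Thus $\ell_x$ determines $x$. Conversely, for any weighting $\ell$ and any $a\in A$, the intervals $J_X$ with $X\ni a$ tile $[0,1)$ in decreasing order of $X$. Hence $\pi(t)=\{X:t\in J_X\}$ is a step function of the required kind, and it maps to $\ell$. This proves the claim. Both spaces are compact Hausdorff, so the map is a homeomorphism.

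The weighting $\ell_x$ vanishes on $A$ or on a singleton exactly when the support of $x$ is not a full chain. Therefore $\overline w(T)\cong|N(T)_\bullet|$, where $N(T)_\bullet$ is the nerve of $\Pi_T$ modulo the chains that are not full. The non-basepoint elements of $N(T)_n$ are the full chains $\lambda$ with $T_\lambda\subseteq T$. So $N(-)_n$ is a wedge of representable functors, one for each full chain, and the Yoneda lemma gives
\[ \int^T N(T)_n\otimes P(T)\cong\bigvee_\lambda P(T_\lambda)=\cB_n(P)(A). \]
Under this isomorphism an operator $\theta$ acts by $P(T_\lambda)\to P(T_{\lambda\theta})$ if $\lambda\theta$ is full, and by $0$ otherwise, so the isomorphism is simplicial. The tensoring preserves colimits in each variable. Taking realizations thus gives the stated isomorphism, which is natural in bijections of $A$.

It remains to compare the cocompositions on $[\lambda,x]$ with all $x_i>0$. Both are $0$ unless $B\in T_\lambda$. In that case, the complement of $E_B$ is the event that some block strictly contains $B$, so $x(E_B)=h$. By Lemma \ref{lem:blocks}(1), the block probabilities of $(\lambda/B,x)$ are given by $\ell_x'$, and those of $(\lambda|B,\,x|E_B)$ by $\ell_x/h$. So \eqref{eq:main} becomes \eqref{eq:ching}.
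\end{proof}

\section{Cobar constructions and the derivatives of the identity}\label{sec:app}

We finish with the two standard consequences of the theorem. A reduced cooperad $Q$ in $\cC$ is a reduced operad in $\cC^{\mathrm{op}}$, and its bar construction there is the \emph{cobar construction} $\Omega(Q)$.

\begin{cor}
For every reduced cooperad $Q$ in $\cC$, the cobar construction $\Omega(Q)$ is a reduced operad in $\cC$.
\end{cor}

\begin{proof}
Section \ref{sec:bar} uses only the enrichment, tensors, cotensors, colimits, symmetric monoidal structure and Lemma \ref{lem:odot}. All of these are available in $\cC^{\mathrm{op}}$, since the statement of that lemma is self-dual.
\end{proof}

The \emph{partition complex} $\mathrm{Par}(A)$ is the realization of the nerve of the poset of all partitions of $A$, modulo the chains that are not full. Arone and Mahowald \cite{AM} show that the $n$th Goodwillie derivative of the identity functor on $\cT$, with its $\Sigma_n$-action, is equivalent to the dual spectrum $\Map(\mathrm{Par}(n),S)$, where $S$ is the sphere spectrum.

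\begin{cor}
These models for the derivatives of the identity form a reduced operad in $S$-modules.
\end{cor}

\begin{proof}
Let $P$ be the operad in $\cT$ with every term $S^0$ and every composition the identity. Then $\cB(P)=\mathrm{Par}$ by definition, so $\mathrm{Par}$ is a reduced cooperad by Theorem \ref{thm:main}. The contravariant functor $\Map(-,S)$ is lax symmetric monoidal and takes $S^0$ to $S$. It therefore takes reduced cooperads to reduced operads.
\end{proof}

\end{document}
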